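\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hA}{\widehat A}
\newcommand{\hQ}{\widehat Q}
\newcommand{\tw}{\widetilde w}
\newcommand{\II}{\mathrm{II}}
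\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Overdetermined problems with nonconstant data]{Optimal conditions for small solutions to overdetermined problems with nonconstant data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the overdetermined problem for a semilinear elliptic equation $Lu+\la F(x,u)=0$ with variable coefficients, Dirichlet datum~$f_0(x)$ and Neumann datum~$-cf_1(x)$. We prove that if $\nabla f_0$ has nonzero degree on an open set where $F(\cdot,f_0)$ and~$f_1$ are positive, then the problem has a solution on a small domain for every $c>0$ and every $\la\geq\la_0(1+c^2)$. We also show that neither the degree condition nor this range of parameters can be relaxed. Existence was previously known near nondegenerate critical points of~$f_0$, with a large constant~$c$ determined by the construction. For anisotropic operators the domains are modeled neither on balls nor on ellipsoids, and we obtain their limit shapes from a nonperturbative existence theorem.
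\end{abstract}

\maketitle

\section{Introduction}

When both the Dirichlet and the Neumann data of a solution to a second order elliptic equation are prescribed, the domain becomes one of the unknowns. The central result on such overdetermined problems is Serrin's theorem~\cite{Serrin}: if a smooth bounded domain carries a positive solution to $\De u+F(u)=0$ with $u=0$ and $\pd_\nu u=-c$ on the boundary, then it is a ball. Weinberger~\cite{W} proved this for constant~$F$ by means of integral identities, and there are anisotropic versions in which the ball is replaced by a Wulff shape~\cite{CS,FZ}.

If the equation depends on the position, there is no obvious candidate, and the first question is whether solutions exist. Pacard and Sicbaldi~\cite{PS} and Delay and Sicbaldi~\cite{DS} found small extremal domains for the first eigenvalue of a Riemannian manifold. Dom\'{\i}nguez-V\'azquez, Enciso and Peralta-Salas~\cite{DEP19} extended this construction to semilinear equations. More recently, Enciso, Hidalgo-Palencia and Ros-Oton~\cite{EHR} obtained solutions of any volume for equations with periodic coefficients. For the torsion problem with position-dependent Neumann data, see~\cite{BHS,GO}. In all these works the Dirichlet datum is constant and the problem has a variational structure.

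Our objective is to determine when the problem with general data has small solutions. In a bounded domain $\Om\subset\RR^n$, $n\geq2$, we consider the equation
\begin{equation}\label{eq}
Lu+\la F(x,u)=0\,,\qquad Lu:=A(x):D^2u+b(x)\cdot\nabla u\,,
\end{equation}
with the boundary conditions
\begin{equation}\label{BCs}
u=f_0(x)\,,\quad \nu\cdot A(x)\nabla u=-cf_1(x)\qquad\text{on }\pd\Om\,.
\end{equation}
Here $A(x)$ is symmetric and positive definite, $A:D^2u:=a_{ij}\pd_{ij}u$, $\nu$ is the outer unit normal, and $\la,c$ are positive constants. We fix an exponent $r>2n$. By a solution we mean a bounded $C^1$~domain~$\Om$ and a function $u\in W^{2,r}(\Om)\subset C^1(\overline\Om)$ satisfying \eqref{eq}--\eqref{BCs}.

To our knowledge, the only general existence theorem for this problem is due to Dom\'{\i}nguez-V\'azquez, Enciso and Peralta-Salas~\cite{DEP23}. They assume that $F,f_0,f_1,b$ are of class~$C^s$ and $A$ is of class~$C^{s+2}$ with $s>2$, that $F(\cdot,f_0(\cdot))$ and~$f_1$ are positive, and that $f_0$ has a nondegenerate critical point. They then find solutions on deformed balls of radius $\ep\ll1$, with $\la=\bar\la\ep^{-2}$ for small~$\bar\la$. The constant~$c$ comes out of the construction and grows like~$\ep^{-1}$. Our main result allows one to prescribe~$c$, and replaces nondegeneracy by a condition on the Brouwer degree.

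\begin{theorem}\label{T.1}
Suppose that $A,F,f_1$ and $\nabla f_0$ are locally Lipschitz and that $b\in L^\infty_{\rm loc}$. Let $U\subset\RR^n$ be a bounded open set such that $F(\cdot,f_0(\cdot))$ and~$f_1$ are positive on~$\overline U$, $\nabla f_0$ does not vanish on~$\pd U$, and
\[
\deg(\nabla f_0,U,0)\neq0\,.
\]
Then there is a constant~$\la_0$ such that the problem \eqref{eq}--\eqref{BCs} has a solution with $\Om\subset U$ for every $c>0$ and every $\la\geq\la_0(1+c^2)$.

More precisely, the solutions have the following properties:
\begin{enumerate}
\item $u>f_0$ in~$\Om$, and $\Om$ is star-shaped with respect to a point~$p$, with
\[
|\nabla f_0(p)|\leq C\,\frac{1+c^2}\la\,,\qquad \diam\Om\leq C\,\frac c\la\,.
\]
The constants $\la_0$ and~$C$ depend on~$b$ only through a bound for~$|b|$ near~$\overline U$.
\item Set $\ep:=ncf_1(p)/[\la F(p,f_0(p))]$. Any sequence of these solutions with $(1+c^2)/\la\to0$ has a subsequence along which $p$ tends to a critical point~$p_*$ of~$f_0$ and $(\Om-p)/\ep$ converges in~$C^1$ to a smooth, strictly convex domain. This domain is a ball if $A(p_*)$ is a multiple of the identity.
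\item If $A,b,F,f_0,f_1$ are of class~$C^s$ for a non-integer $s>2$, then so are $\pd\Om$ and~$u$, up to the boundary.
\end{enumerate}
\end{theorem}

\begin{remark}
The degree condition holds near any isolated critical point of nonzero index. This includes nondegenerate critical points and, by~\cite{Amann}, all isolated critical points that are local extrema. It also holds on large balls if $f_0$ is coercive and has a bounded critical set. Since $U$ can be shrunk, positivity is only needed at the critical points. Taking $c=1$, one sees that the data $f_0$ and~$-f_1$ are attained exactly for all large~$\la$.
\end{remark}

When $A$ is not a multiple of the identity, it matters how $\nu$ is normalized. We will prove Theorem~\ref{T.1} for the more general condition
\begin{equation}\label{BCN}
\nu\cdot A\nabla u=-cf_1\,|\nu|_N\,,\qquad |\nu|_N:=(\nu\cdot N\nu)^{1/2}\,,
\end{equation}
where $N(x)$ is any locally Lipschitz, symmetric, positive definite matrix. The limit in~(ii) is then the ellipsoid $A(p_*)^{1/2}\{|y|<1\}$ if $N=A$, and the last sentence of~(ii) refers to $N=I$. The deformed geodesic balls of~\cite[Section~5]{DEP23} correspond to $N=A$. For the Euclidean normal, that is, $N=I$, ellipsoids are not even approximate solutions. The limit shapes are then provided by the following result.

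\begin{theorem}\label{T.2}
For every constant, symmetric, positive definite matrix~$A$ there is a smooth bounded domain~$K$ with positive principal curvatures on which the problem
\[
A:D^2v=-n\quad\text{in }K\,,\qquad v=0\,,\quad\nu\cdot A\nabla v=-1\quad\text{on }\pd K
\]
has a solution. This domain is not an ellipsoid unless $A$ is a multiple of the identity.
\end{theorem}

Our last theorem shows that the hypothesis on~$f_0$ and the range of parameters in Theorem~\ref{T.1} are both sharp.

\begin{theorem}\label{T.3}
\textup{(a)} Let $\nabla f_0$ be locally Lipschitz and nonzero on the boundary of a bounded open set~$U$. Take $L=\De+b\cdot\nabla$ and $F=f_1=1$. The following are equivalent:
\begin{enumerate}
\item There is an open set $U'\subset U$ with $\nabla f_0\neq0$ on~$\pd U'$ and $\deg(\nabla f_0,U',0)\neq0$.
\item There are constants $\la_0,C$ such that, for every smooth~$b$ with $|b|\leq1$, every $c>0$ and every $\la\geq\la_0(1+c^2)$, the problem \eqref{eq}--\eqref{BCs} has a solution with $\Om\subset U$ and $\diam\Om\leq Cc/\la$.
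\end{enumerate}

\textup{(b)} There are analytic data satisfying the hypotheses of Theorem~\ref{T.1} on the unit ball~$U$, and a constant~$C$, such that every solution with $\Om\subset U$ has $\la\geq(1+c^2)/C$.
\end{theorem}

No assumption is made on the shape of~$\Om$ in Theorem~\ref{T.3}. We make no claim in part~(a) about domains of larger diameter, and we do not prove that the domain in Theorem~\ref{T.2} is unique.

As in~\cite{PS,DEP19,DEP23}, we first solve the problem up to a linear function of the normal, and then use the position of the domain to cancel this error. The implicit function theorem used in those papers is not available here, because the limit domains are not known to be nondegenerate. We use the Leray--Schauder degree instead, which requires a priori bounds. These come from the preservation of convexity under deformations, in the spirit of~\cite{CF,KL}, and from the instability of cylinders, which is also behind the bifurcation result of~\cite{FMW}. Convex solutions to a Bernoulli problem with a normal-dependent gradient condition were found in~\cite{Bianchini} by a subsolution method.

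In Section~\ref{S.setting} we rescale the problem and write it as a fixed point equation. The limit problem is analyzed in Section~\ref{S.limit}. Theorems~\ref{T.1} and~\ref{T.2} are proved in Section~\ref{S.proof}, and Theorem~\ref{T.3} in Section~\ref{S.opt}.

\section{Setting up the problem}\label{S.setting}

Given $p\in\overline U$, let us set $M:=A(p)^{1/2}$, $F_p:=F(p,f_0(p))$ and
\[
\ep:=\frac{ncf_1(p)}{\la F_p}\,,\qquad \ka:=\ep cf_1(p)\,.
\]
We introduce the variable~$y$ and the unknowns $K,v$ through
\begin{equation}\label{scaling}
x=p+\ep My\,,\qquad \Om=p+\ep MK\,,\qquad u(x)=f_0(x)+\ka v(y)\,.
\end{equation}
Condition~\eqref{BCN} is homogeneous in~$\nu$, and normals transform by~$M^{-1}$. Hence, for positive~$v$, the problem becomes
\begin{equation}\label{P}
\begin{gathered}
\hA:D^2v+n+h=0\quad\text{in }K\,,\\
v=0\,,\quad(\nu\cdot\hA\nu)\,|\nabla v|=|\nu|_{\hQ}+a\cdot\nu\quad\text{on }\pd K\,,
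\end{gathered}
\end{equation}
where now $\nu$ is the outer unit normal of~$K$ and
\begin{equation}\label{coefs}
\begin{gathered}
\hA:=M^{-1}A(x)M^{-1},\quad \hQ:=\frac{f_1(x)^2}{f_1(p)^2}M^{-1}N(x)M^{-1},\quad a:=\frac{M^{-1}A(x)\nabla f_0(x)}{cf_1(p)}\,,\\
h:=\ep M^{-1}b(x)\cdot\nabla v+\frac{n\,Lf_0(x)}{\la F_p}+\frac n{F_p}\big[F(x,f_0(x)+\ka v)-F_p\big]\,.
\end{gathered}
\end{equation}
The values of $\hA,\hQ,a$ at $x=p$ are
\[
I\,,\qquad Q_p:=M^{-1}N(p)M^{-1}\,,\qquad a_p:=\frac{M\nabla f_0(p)}{cf_1(p)}\,.
\]

We will encode the pair $(K,v)$ in a single function on the unit ball~$\BB$, by a radial variant of the hodograph transform. Let $\SS:=\pd\BB$ and
\[
\cC:=C^1(\overline\BB)\,,\qquad X:=W^{2,r}(\BB)\,,\qquad Y:=L^r(\BB)\times W^{1-1/r,r}(\SS)\,.
\]
The embedding $X\subset\cC$ is compact. We call $w\in\cC$ \emph{admissible} if $j:=1+z\cdot\nabla w$ is positive on~$\overline\BB$, which is a convex condition. In this case $\Phi_w(z):=e^{w(z)}z$ is a $C^1$~diffeomorphism of~$\overline\BB$ onto the closure of a star-shaped domain~$K_w$. We define $v_w$ on~$K_w$ by
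\begin{equation}\label{vw}
v_w\circ\Phi_w=\phi_w:=\tfrac12e^{2w}(1-|z|^2)\,.
\end{equation}
Put $V:=\nabla w/j$ and $\Pi:=I-z\otimes V$, so that $\det\Pi=1/j$. If $y=\Phi_w(z)$, then $dz=e^{-w}\Pi\,dy$, and one finds for $w\in X$ that
\begin{align*}
\nabla v_w\circ\Phi_w&=e^w(V-z)\,,\\
D^2v_w\circ\Phi_w&=\cH(w):=-I+j^{-1}\Pi^{T}D^2w\,\Pi+(1-j^{-1})V\otimes V\,.
\end{align*}
In particular, $v_w\in W^{2,r}(K_w)$, and on the boundary
\[
\nu=\frac{z-\nabla_\SS w}{(1+|\nabla_\SS w|^2)^{1/2}}\,,\qquad|\nabla v_w|=\frac{e^w}j(1+|\nabla_\SS w|^2)^{1/2}\,.
\]
Conversely, suppose that $K$ is a smooth domain, star-shaped with respect to the origin, and that $v\in C^\infty(\overline K)$ is positive in~$K$ and vanishes on~$\pd K$. If $2v-y\cdot\nabla v>0$ on~$\overline K$, then $(K,v)=(K_w,v_w)$ for a unique smooth admissible~$w$, given by $e^{2w}=2v+|y|^2$ and $z=e^{-w}y$.

We now regard $\theta:=(\hA,\hQ,a,h)$ as given functions of~$z$, with the first three in~$W^{1,r}(\BB)$ and the last in~$L^r(\BB)$, and denote the corresponding norm by~$\|\theta\|$. Let $\Theta$ be the open set of those~$\theta$ for which $\hA,\hQ$ are positive definite and $|a\cdot\zeta|<|\zeta|_{\hQ}$ for all $\zeta\neq0$. Then \eqref{P} reads
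\[
\cF(\theta,w):=\big(\hA:\cH(w)+n+h,\;j-e^w\Gamma(\theta,\nabla_\SS w)\big)=0\,,
\]
where
\[
\Gamma(\theta,\nabla_\SS w):=(1+|\nabla_\SS w|^2)^{1/2}\,\frac{\nu\cdot\hA\nu}{|\nu|_{\hQ}+a\cdot\nu}\,.
\]
As $W^{1-1/r,r}(\SS)$ is an algebra, $\cF$ is a $C^1$~map into~$Y$, defined for $\theta\in\Theta$ and admissible $w\in X$.

We will use two standard facts about oblique derivative problems~\cite{ADN,KN,Lieberman}.

\smallskip\noindent(E1) Let $\alpha_0$ be a continuous positive definite matrix on~$\overline\BB$, $\alpha_1\in L^r(\BB)$ and $\tau\in W^{1-1/r,r}(\SS)$. Then the operator
\[
d\mapsto\big(\alpha_0:D^2d+\alpha_1\cdot\nabla d-d,\;\pd_\nu d+\tau\cdot\nabla_\SS d+d\big)
\]
is an isomorphism $X\to Y$. (The $L^r$~estimate follows by freezing coefficients. An element of the kernel has no positive maximum on~$\SS$, so it vanishes by Aleksandrov's maximum principle~\cite[Theorem~9.1]{GT}. One concludes by the continuity method.)

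\smallskip\noindent(E2) Let $w\in W^{2,r}$ solve $\alpha_0(z,w,\nabla w):D^2w=\alpha_1(z,w,\nabla w)$, with $\alpha_0$ positive definite, and satisfy $\pd_\nu w=\alpha_2(z,w,\nabla_{\rm tan}w)$ on a smooth portion of the boundary. If $\alpha_0,\alpha_2\in C^{s-1}$ and $\alpha_1\in C^{s-2}$ for a non-integer $s>2$, then $w$ is of class~$C^s$ up to that portion, with local bounds that depend only on the data and on $\|w\|_{W^{2,r}}$.

\smallskip
To obtain a compact operator we freeze the undifferentiated terms and add a coercive one; compare~\cite{LLN}.

\begin{lemma}\label{L.T}
The set of $(\theta,\tw)\in\Theta\times\cC$ for which the problem
\[
\hA:\cH(w)+n+h=w-\tw\quad\text{in }\BB\,,\qquad j-e^{\tw}\Gamma(\theta,\nabla_\SS w)=\tw-w\quad\text{on }\SS
\]
has an admissible solution $w\in X$ is open. This solution $w=:T(\theta,\tw)$ is unique, and $T$ is a $C^1$~map into~$X$. Moreover, $\cF(\theta,w)=0$ if and only if $T(\theta,w)=w$, and $D_w\cF:X\to Y$ is a Fredholm operator.
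\end{lemma}

\begin{proof}
Neither $\cH(w)$, $j$ nor~$\Gamma$ involves~$w$ undifferentiated. Hence the linearization of the problem at an admissible~$w$ has the form in~(E1), with $\alpha_0=j^{-1}\Pi\hA\Pi^T$. The same is true of its average along a segment of admissible functions, which gives uniqueness. Openness and regularity follow from the implicit function theorem. Finally, $D_w\cF$ is a compact perturbation of this linearization.
\end{proof}

\section{The limit problem}\label{S.limit}

Given a constant positive definite matrix~$Q$, let $g(\nu):=|\nu|_Q$. In this section we study the problem
\begin{equation}\label{model}
\De v=-n\quad\text{in }K\,,\qquad v=0\,,\quad|\nabla v|=g(\nu)\quad\text{on }\pd K\,.
\end{equation}
We denote by~$\cS_Q$ the set of solutions $(K,v)$ such that $K$ is smooth, bounded, convex, and symmetric with respect to the coordinate hyperplanes of some orthonormal basis of eigenvectors of~$Q$. We do not know yet that this set is nonempty.

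By~\cite{Kennington,KL}, if $\De v=-n$ in a bounded convex domain and $v$ vanishes on the boundary, then the Hessian of~$\sqrt v$ is negative definite. Equivalently,
\begin{equation}\label{Mpos}
\cM:=\frac{\nabla v\otimes\nabla v}{2v}-D^2v>0\qquad\text{in }K\,.
\end{equation}
For $(K,v)\in\cS_Q$ the function~$v$ is even, so $y\cdot\nabla v\leq0$, with strict inequality on~$\pd K$. Thus
\[
\xi_t:=tv-y\cdot\nabla v
\]
is positive on~$\overline K$ for all $t>0$. We can therefore identify $(K,v)$ with an admissible function~$w$, which satisfies $\nabla w(0)=0$.

Let us compute the linearized boundary operator. We write $q:=|\nabla v|$ on~$\pd K$. The Neumann condition is $G(\nabla v)=0$, where $G(\zeta):=|\zeta|-g(\zeta/|\zeta|)$. The vector
\[
\beta:=-\nabla G(\nabla v)=\nu-\nabla_\SS\log g(\nu)
\]
satisfies $\beta\cdot\nu=1$. Differentiating $G(\nabla v)=0$ along~$\pd K$ shows that $D^2v\,\beta=-\gamma\nabla v$ for some function~$\gamma$ on~$\pd K$. Under a first order variation~$\psi$ of~$v$, the boundary moves with normal velocity~$\psi/q$. The variation of $|\nabla v|-g(\nu)$ is then $-\cB\psi$, where
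\[
\cB\psi:=\beta\cdot\nabla\psi+\gamma\psi\,.
\]
For any constant vector~$e$, one readily checks that
\begin{equation}\label{Jacobi}
\cB(\pd_ev)=0\,,\qquad\cB\xi_t=(1-t)q\,,\qquad\De\xi_t=(2-t)n\,.
\end{equation}

\begin{lemma}\label{L.convex}
If $(K,v)\in\cS_Q$, then the principal curvatures of~$\pd K$ are positive.
\end{lemma}

\begin{proof}
Let $m>0$ be the least eigenvalue of~$\cM$. We first show that $m/v$ is bounded below near~$\pd K$. Take $t_0>0$ such that $\nabla v\neq0$ on $\{0\leq v\leq t_0\}$, and let $\chi:=e^{kv}-1$ with a large constant~$k$. Choose $\de>0$ so that $\de\chi\leq1$ in~$K$ and $m>\de\chi$ on $\{v=t_0\}$. Suppose that $m-\de\chi$ is negative somewhere in $\{0<v<t_0\}$. Then it attains a negative minimum~$-\sigma$ at a point~$y_1$ of this set, where $m\leq\de\chi\leq1$.

Let $\eta_1$ be a unit eigenvector of $\cM(y_1)$ with eigenvalue~$m$, and let $s$ be the value of $\eta_1\cdot\nabla v/(2v)$ at~$y_1$. At that point
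\begin{equation}\label{eigen}
s\nabla v-D^2v\,\eta_1=m\eta_1\,,
\end{equation}
so $|s|$ is bounded independently of $k$ and~$\de$. Set $\eta:=\eta_1+s(y-y_1)$ and $\ell:=\eta\cdot\nabla v-2sv$. Then
\[
\eta\cdot\cM\eta=\frac{\ell^2}{2v}-\big[\eta\cdot D^2v\,\eta-2s\,\eta\cdot\nabla v+2s^2v\big]\,.
\]
The bracket is harmonic, since its Laplacian is $(2s^2-4s^2+2s^2)\De v$. At~$y_1$ we have $\ell=0$ and, by~\eqref{eigen}, $\nabla\ell=-m\eta_1$. The function $\eta\cdot\cM\eta-(\de\chi-\sigma)|\eta|^2$ is nonnegative near~$y_1$ and vanishes at~$y_1$. Taking its Laplacian there, we get
\[
0\leq\frac{m^2}v-\de\De\chi-4\de s\,\eta_1\cdot\nabla\chi-2ns^2m\leq\de ke^{kv}\big(1+n+4|s||\nabla v|-k|\nabla v|^2\big)\,,
\]
where we have used that $m^2\leq\de\chi\leq\de kve^{kv}$. This is false for large~$k$. Hence $m\geq\de\chi\geq\de kv$ near~$\pd K$.

Suppose now that the second fundamental form satisfies $\II(\tau,\tau)=0$ for a unit tangent vector~$\tau$ at $y_0\in\pd K$. Since $\II\geq0$, we have $\II(\tau,\cdot)=0$ and $(\nabla_{\tau'}\II)(\tau,\tau)=0$ for all tangent vectors~$\tau'$. By the Codazzi equations, $(\nabla_\tau\II)(\tau,\cdot)=0$. Thus the geodesic of~$\pd K$ with initial velocity~$\tau$ has zero acceleration in~$\RR^n$ at~$y_0$, and the first two derivatives of~$\nu$ along it vanish at~$y_0$. The same is then true of $\nabla v=-g(\nu)\nu$, that is,
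\[
\nabla\pd_\tau v(y_0)=\nabla\pd_\tau^2v(y_0)=0\,.
\]
It follows that $\pd_\tau v$ and $\pd_\tau^2v$ are $O(t^2)$ at the point $y_0-t\nu(y_0)$, where $v$ is of order~$t$. So $\tau\cdot\cM\tau=O(t^2)$ there, which contradicts the lower bound for~$m$.
\end{proof}

We denote by~$R_e$ the reflection across the hyperplane orthogonal to a unit vector~$e$.

\begin{lemma}\label{L.odd}
Let $(K,v)\in\cS_Q$ be invariant under~$R_e$. Suppose that $\psi\in C^\infty(\overline K)$ is harmonic and odd under~$R_e$, and that $\cB\psi=t\,e\cdot\nu$ for a constant~$t$. Then $t=0$ and $\psi$ is a multiple of~$\pd_ev$.
\end{lemma}

\begin{proof}
Take coordinates $y=(y_1,y')$ with $e=e_1$, and let $J:=-\pd_1v$. This function is odd and harmonic, and equals $q\nu_1$ on~$\pd K$. By Lemma~\ref{L.convex} and the maximum principle, $J>0$ on $\overline K\cap\{y_1>0\}$. The smooth function $J/y_1$ equals $-\pd_1^2v$ on $\{y_1=0\}$. This is positive in~$K$ by~\eqref{Mpos}, and equals $q\,\II(e_1,e_1)>0$ on~$\pd K$. Hence $J/y_1>0$ on~$\overline K$, and $\rho:=\psi/J$ is smooth and even. As $\cB J=0$,
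\begin{equation}\label{quot}
\beta\cdot\nabla\rho=t/q\qquad\text{on }\pd K\,.
\end{equation}
Now consider the smooth domain $\{(Z,y')\in\RR^3\times\RR^{n-1}:(|Z|,y')\in K\}$. Setting $y_1=|Z|$, the functions $\psi/y_1$ and $J/y_1$ become harmonic functions on it, smooth up to the boundary. So $\rho$ solves the equation $\De\rho+2\nabla\log(J/y_1)\cdot\nabla\rho=0$ there. If $\rho$ is not constant, Hopf's lemma gives two boundary extrema at which $\pd_\nu\rho$ has opposite strict signs. At these points $\beta\cdot\nabla\rho=\pd_\nu\rho$, contradicting~\eqref{quot}. Thus $\rho$ is constant and $t=0$.
\end{proof}

\begin{lemma}\label{L.sym}
Every $(K,v)\in\cS_Q$ is invariant under all orthogonal maps that commute with~$Q$. In particular, $\cS_I$ consists only of the unit ball, that is, of $w=0$.
\end{lemma}

\begin{proof}
Use the basis in the definition of~$\cS_Q$, and suppose that $e_i,e_l$ have the same eigenvalue. The problem is invariant under rotations of their plane, so the harmonic function $\psi:=y_i\pd_lv-y_l\pd_iv$ satisfies $\cB\psi=0$. It is odd in~$y_i$, so it is a multiple of~$\pd_iv$. But $\psi$ is odd in~$y_l$ and $\pd_iv$ is even in~$y_l$, so $\psi=0$. These rotations and the coordinate reflections generate the group in question.
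\end{proof}

Let us fix $\Lambda>1$ and set
\[
\cQ:=\{Q:\Lambda^{-1}I\leq Q\leq\Lambda I\}\,,\qquad\cS:=\{(Q,w):Q\in\cQ,\;w\in\cS_Q\}\,.
\]

\begin{proposition}\label{P.compact}
The set~$\cS$ is compact in $\cQ\times C^k(\overline\BB)$ for every~$k$.
\end{proposition}

\begin{proof}
We may assume that the matrices are diagonal. Since $\nabla v$ is harmonic, $|\nabla v|\leq\max g\leq C$. If $K$ has inradius~$\rho$, comparison with the inscribed ball gives $\rho^2/2\leq\max v\leq C\rho$. So $\rho$ and~$v$ are uniformly bounded.

Next we observe that a bound for the curvatures implies uniform local bounds for all the derivatives of $\pd K$ and~$v$. Indeed, by Blaschke's rolling theorem a ball of fixed radius touches~$\pd K$ from the inside at every point, so $\pd K$ is uniformly~$C^{1,1}$. Then $v$ is locally bounded in~$W^{2,r}$ up to the boundary. As $q\geq\min g$, the partial hodograph transform~\cite{KN} is defined in a neighborhood of fixed size of each boundary point. It turns the Neumann condition into an expression for the normal derivative as a smooth function of the tangential gradient, so (E2) applies. The same argument works if $-n$ is replaced in~\eqref{model} by any constant in $[-n,0]$.

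\smallskip\emph{Step 1: curvature bound.} Suppose that the largest principal curvatures~$k_i$ of a sequence of solutions tend to infinity, and let them be attained at $y_i\in\pd K_i$. The functions $k_iv_i(y_i+\cdot/k_i)$ have Laplacian $-n/k_i$ and satisfy the same boundary conditions, on convex domains with curvatures at most~$1$. A subsequence converges smoothly on compact sets to a nonnegative Lipschitz harmonic function~$v$ on a convex domain~$K$. On~$\pd K$ we have $v=0$ and $\nabla v\neq0$, and $\pd K$ is not flat at the origin.

Two nonparallel supporting hyperplanes enclose~$K$ in a wedge $\{|\vartheta|<\omega/2\}$ with $\omega<\pi$, where $(\varrho,\vartheta)$ are polar coordinates about the edge. Note that $v\leq C\varrho$. Take $1<\sigma<\pi/\omega$ and $\de>0$. The harmonic function $v-\de\varrho^\sigma\cos\sigma\vartheta$ is bounded above, and it is nonpositive on~$\pd K$ and for large~$\varrho$. By the maximum principle for subdomains of a slab, it is nonpositive in~$K$. Letting $\de\to0$ gives $v=0$, a contradiction.

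Hence the curvatures are uniformly bounded. By symmetry, all the domains contain a fixed ball centered at the origin.

\smallskip\emph{Step 2: diameter bound.} Suppose that, after relabeling the axes, $l_i:=\sup_{K_i}y_n\to\infty$. We translate~$K_i$ so that the point $\frac12l_ie_n$ becomes the origin. By convexity the translated domains still contain a fixed ball centered at the origin. A subsequence converges smoothly on compact sets to a solution $(K,v)$ of~\eqref{model}. The convex set~$K$ contains the $y_n$-axis and is symmetric in each coordinate. So it contains every axis onto which it has an unbounded projection. Since the inradius is finite, after relabeling we have
\[
K=D\times\RR^m\,,\qquad1\leq m\leq n-1\,,
\]
with $D$ bounded. Write $y=(y',y'')$ accordingly. As $\sqrt v$ is concave and nonnegative, $v$ depends only on~$y'$. Therefore $\xi_t$ depends only on~$y'$ and is positive on~$\overline D$ for $t>0$. Moreover, $\beta$ has no $y''$-component, because $g$ is even in each coordinate.

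On the compact set $\Sigma:=\overline D\times\{|y''|\leq R\}$ consider
\[
\Psi:=s^2\xi_{3/2}-\de\,\xi_{1/2}\,,\qquad s:=1-|y''|^2/R^2\,.
\]
By~\eqref{Jacobi},
\[
\De(s^2\xi_{3/2})=\frac n2s^2+\frac{8-(8+4m)s}{R^2}\,\xi_{3/2}\,.
\]
This is positive if $s\leq1/(m+2)$, and it is also positive for the remaining values of~$s$ if $R$ is large. We fix such an~$R$ and then take $\de>0$ small. We obtain
\[
\De\Psi>0\ \text{ on }\Sigma\,,\qquad\cB\Psi=-\tfrac12(s^2+\de)q<0\ \text{ on }\Sigma\cap\pd K\,,
\]
together with $\Psi(0)>0$ and $\Psi<0$ where $|y''|=R$. Let us extend~$\Psi$ smoothly to a neighborhood of~$\Sigma$. For large~$i$, these strict inequalities persist on $\Sigma_i:=\overline{K_i}\cap\{|y''|\leq R\}$, with the boundary operator~$\cB_i$ of~$K_i$.

The set~$\Sigma_i$ lies above the hyperplane of symmetry of~$K_i$ orthogonal to~$e_n$. As in the proof of Lemma~\ref{L.odd}, the harmonic function $J:=-\pd_nv_i$ is therefore positive on~$\Sigma_i$. Let $t:=\max_{\Sigma_i}\Psi/J>0$. The function $tJ-\Psi$ is nonnegative and vanishes at some point with $|y''|<R$. This point is not interior, as $\De(tJ-\Psi)<0$. If it lies on~$\pd K_i$, then $\cB_i(tJ-\Psi)=\pd_\nu(tJ-\Psi)\leq0$ there, whereas $\cB_i(tJ-\Psi)=-\cB_i\Psi>0$. This contradiction bounds the diameter.

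\smallskip
Any sequence in~$\cS$ thus has a subsequence along which the matrices, the bases of eigenvectors and the pairs $(K,v)$ converge smoothly. The limit belongs to~$\cS$. Since $\xi_2>0$ in the limit, the functions~$w$ converge smoothly too.
\end{proof}

\section{Proof of Theorems~\ref{T.1} and~\ref{T.2}}\label{S.proof}

We shall replace the vector~$a_p$ by an unknown constant vector~$\mu$, and fix the translations by requiring that $\nabla w(0)=0$. For $(Q,\mu,w)\in\cQ\times\RR^n\times\cC$, let
\[
\mathfrak d(Q,\mu,w):=\dist\big((Q,w),\cS\big)+|\mu|\,,
\]
where the distance is measured in $\cQ\times\cC$. We consider coefficients of the form
\begin{equation}\label{theta}
\theta=\big(I,Q,\mu,h_0(\phi_w)\big)+\theta_1\,,
\end{equation}
where $h_0:\RR\to\RR$ is Lipschitz and $h_0(0)=0$. The point of the next result is that the bound for~$\mu$ is linear in~$\theta_1$ and does not involve~$h_0$.

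\begin{proposition}\label{P.stab}
There are constants $\de,C>0$ with the following property. On the set where
\[
\mathfrak d(Q,\mu,w)\leq\de\,,\qquad\Lip h_0\leq\de\,,\qquad\|\theta_1\|\leq\de\,,
\]
the function $1+z\cdot\nabla w$ has a positive lower bound, and $T(\theta,w)$ is defined and bounded in~$X$. If in addition $T(\theta,w)=w$ and $\nabla w(0)=0$, then:
\begin{enumerate}
\item $|\mu|\leq C\|\theta_1\|$.
\item If $h_0=0$ and $\theta_1=0$, then $\mu=0$ and $w\in\cS_Q$.
\item $\mathfrak d(Q,\mu,w)$ tends to zero uniformly as $\Lip h_0+\|\theta_1\|\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{L.T} and the compactness of~$\cS$. By the continuity of~$T$, the fixed points are moreover as close to~$\cS$ in the norm of~$X$ as we wish if $\de$ is small. We claim that, for suitable $\de$ and~$C$, they satisfy
\begin{equation}\label{key}
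E:=|\mu\cdot e|+\|w-w\circ R_e\|_X\leq C\|\theta_1\|
\end{equation}
for every unit eigenvector~$e$ of~$Q$.

If not, there is a sequence of fixed points with $\de\to0$, $E>0$ and $\|\theta_1\|=o(E)$; we omit the index. We may assume that $(Q,w)\to(Q_\infty,w_\infty)\in\cS$ in $\cQ\times X$ and that $e\to e_\infty$. By Lemma~\ref{L.sym}, $w_\infty$ is invariant under~$R_{e_\infty}$, so $w^*:=w\circ R_e$ also tends to~$w_\infty$ in~$X$. Since $R_e$ commutes with~$Q$, we have $\cF(\theta^*,w^*)=0$ with
\[
\theta^*=\big(I,Q,R_e\mu,h_0(\phi_{w^*})\big)+\theta_1^*\,,\qquad\|\theta_1^*\|\leq C\|\theta_1\|\,.
\]
As $\Lip h_0\to0$, it follows that $\theta-\theta^*=(0,0,2(\mu\cdot e)e,0)+o(E)$. Set $d:=(w-w^*)/E$ and $t:=\mu\cdot e/E$. Subtracting the two equations and using that $\cF$ is~$C^1$, we get
\[
D_w\cF[d]+D_a\cF[2te]\to0\qquad\text{in }Y\,,
\]
where the derivatives are evaluated at $((I,Q_\infty,0,0),w_\infty)$. The operator $D_w\cF$ is Fredholm, so a subsequence of $(d,t)$ converges in $X\times\RR$. Let us keep the names $d,t,e$ for the limits. Then $\|d\|_X+|t|=1$, $d$ is odd under~$R_e$, and $\nabla d(0)=0$. Also, $d$ solves a linear oblique derivative problem with smooth coefficients, so it is smooth.

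Let $(K,v)$ be the pair associated with~$w_\infty$. By~\eqref{vw}, the variation~$d$ of~$w_\infty$ induces the variation $\psi:=\xi_2\,(d\circ\Phi_{w_\infty}^{-1})$ of~$v$. The linearized equations say that $\De\psi=0$ and $-\cB\psi=2t\,e\cdot\nu$. By Lemma~\ref{L.odd}, $t=0$ and $\psi$ is a multiple of~$\pd_ev$. But $d$ and $\nabla d$ vanish at the origin, so $\nabla\psi(0)=0$, while $\pd_e^2v(0)<0$ by~\eqref{Mpos}. Hence $d=0$, a contradiction. This proves~\eqref{key}, and (i) follows by taking a basis of eigenvectors.

In the situation of~(ii), estimate~\eqref{key} shows that $\mu=0$ and that $w$ has the required symmetries. By~(E2), $w$ is smooth and uniformly bounded in~$C^3$. By interpolation it is $C^2$-close to~$\cS$. Lemma~\ref{L.convex} and Proposition~\ref{P.compact} then show that $K_w$ is convex, after decreasing~$\de$ if necessary. So $w\in\cS_Q$.

To prove~(iii), take a sequence of fixed points with $\Lip h_0+\|\theta_1\|\to0$. It is bounded in~$X$, so a subsequence of $(Q,\mu,w)$ converges in $\cQ\times\RR^n\times\cC$. By the continuity of~$T$, the limit is a fixed point to which (ii) applies.
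\end{proof}

From now on $\de$ is fixed. We will use the invariance of the Leray--Schauder degree under compact homotopies on bounded open subsets of the product of $[0,1]$ and a Banach space, as well as its product formula and its value~$\pm1$ at a nondegenerate fixed point~\cite{GD}. For $Q\in\cQ$, let
\[
\cO_Q:=\{(\mu,w):\mathfrak d(Q,\mu,w)<\de\}\,,\qquad\cT_Q(\mu,w):=\big(\mu-\nabla w(0),\,T((I,Q,\mu,0),w)\big)\,.
\]
This is a compact map into $\RR^n\times\cC$. By Proposition~\ref{P.stab}, its fixed points in~$\overline{\cO_Q}$ are exactly the points of $\{0\}\times\cS_Q$.

\begin{lemma}\label{L.deg}
The degree $\deg(\mathrm{Id}-\cT_Q,\cO_Q,0)$ is independent of $Q\in\cQ$ and equals~$\pm1$.
\end{lemma}

\begin{proof}
There are no fixed points with $\mathfrak d=\de$, and $\cQ$ is convex, so we can take $Q=I$. By Lemma~\ref{L.sym}, the only fixed point is then $(0,0)$. A vector $(\mu,d)$ in the kernel of $\mathrm{Id}-D\cT_I(0,0)$ satisfies
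\[
\De d=0\ \text{ in }\BB\,,\qquad\pd_\nu d-d=-\mu\cdot z\ \text{ on }\SS\,,\qquad\nabla d(0)=0\,.
\]
An expansion in spherical harmonics shows that $\mu=0$ and that $d$ is linear, hence zero. So the fixed point is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.2}]
As $\Lambda$ is arbitrary, Lemma~\ref{L.deg} shows that $\cS_Q$ is nonempty for every~$Q$. Taking $Q=A^{-1}$ and changing variables to $x=A^{1/2}y$ gives the desired domain. Its curvatures are positive by Lemma~\ref{L.convex}.

If the domain is an ellipsoid, then after a translation $v=k-\frac12x\cdot Px$ with $k>0$ and $P$ positive definite. On the boundary, the vector $\zeta:=Px$ satisfies $\zeta\cdot A\zeta=|\zeta|$ and $\zeta\cdot P^{-1}\zeta=2k$. By homogeneity,
\[
2k(\zeta\cdot A\zeta)^2=|\zeta|^2\,(\zeta\cdot P^{-1}\zeta)\qquad\text{for all }\zeta\in\RR^n\,.
\]
Positive definite quadratic forms in $n\geq2$ variables are irreducible over~$\RR$, so $A$ is a multiple of the identity.
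\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}]
Choose $\Lambda$ so that $Q_p\in\cQ$ for all $p\in\overline U$, and write $\eta:=(1+c^2)/\la$. Note that $\ep\leq Cc/\la\leq C\eta$ and $\ka\leq C\eta$. Consider the bounded open set
\[
\cO:=\{(p,\mu,w):p\in U,\;\mathfrak d(Q_p,\mu,w)<\de\}\subset\RR^n\times\RR^n\times\cC\,.
\]
Given a point of~$\overline\cO$, we evaluate the functions~\eqref{coefs} at $x=p+\ep M\Phi_w(z)$, with $v=\phi_w$ and $\nabla v=e^w(V-z)$. We then define
\begin{align*}
h_0(s)&:=\frac n{F_p}\big[F(p,f_0(p)+\ka s)-F_p\big]\,,\\
\theta_1(p,w)&:=\big(\hA-I,\;\hQ-Q_p,\;a-a_p,\;h-h_0(\phi_w)\big)\,.
\end{align*}
We take $h_0$ to be constant on each side of a fixed interval that contains the ranges of all the functions~$\phi_w$. The Lipschitz bounds on the data show that $\hA-I$ and $\hQ-Q_p$ are $O(\ep)$ in~$W^{1,\infty}(\BB)$, that $a-a_p$ is $O(\ep/c)=O(1/\la)$ in the same norm, and that $h-h_0(\phi_w)$ is $O(\ep+1/\la)$ in~$L^\infty$. Therefore
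\begin{equation}\label{errors}
\|\theta_1\|\leq C\,\frac{1+c}\la\leq C\eta\,,\qquad\Lip h_0\leq C\eta\,.
\end{equation}

For fixed $\la$ and~$c$, the function~$\theta_1$ is continuous in $(p,w)\in\overline U\times\cC$. Indeed, the diffeomorphisms $z\mapsto x$ depend continuously on $(p,w)$ in~$C^1$, and their Jacobians are bounded below. The composition of a bounded function with them is thus continuous in~$L^r$, as one sees by approximating it in~$L^r$ by continuous functions. We apply this to $b$, to~$Lf_0$, and to the derivatives of the Lipschitz coefficients.

For small~$\eta$ we can therefore define a compact homotopy on~$\overline\cO$ by
\[
\cT^t(p,\mu,w):=\big(p-a_p+t\mu,\;\mu-\nabla w(0),\;T(\theta^t,w)\big)\,,\qquad t\in[0,1]\,,
\]
where $\theta^t:=(I,Q_p,\mu,t\,h_0(\phi_w))+t\,\theta_1(p,w)$. At a fixed point we have $a_p=t\mu$, $\nabla w(0)=0$ and $\cF(\theta^t,w)=0$. By Proposition~\ref{P.stab}(i) and~\eqref{errors},
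\begin{equation}\label{location}
|\nabla f_0(p)|\leq Cc\,|a_p|\leq Cc\,\frac{1+c}\la\leq C\eta\,.
\end{equation}
If $\eta$ is small, this keeps~$p$ at a fixed distance from~$\pd U$. In addition, $\mathfrak d(Q_p,\mu,w)\leq\de/2$ by Proposition~\ref{P.stab}(iii). So there are no fixed points on~$\pd\cO$, and $\mathrm{Id}-\cT^1$ has the same degree as $\mathrm{Id}-\cT^0$.

Now $\cT^0(p,\mu,w)=(p-a_p,\cT_{Q_p}(\mu,w))$. Let us replace~$Q_p$ by $(1-\tau)Q_p+\tau I$, both in this map and in the definition of~$\cO$. For all $\tau\in[0,1]$, the fixed points satisfy $\nabla f_0(p)=0$ and $\mathfrak d=0$, so the degree does not change. For $\tau=1$ the map and the domain are products. Lemma~\ref{L.deg} then yields
\[
\deg(\mathrm{Id}-\cT^1,\cO,0)=\pm\deg(p\mapsto a_p,U,0)=\pm\deg(\nabla f_0,U,0)\neq0\,.
\]
The second equality holds because $a_p$ is the product of a positive definite matrix and~$\nabla f_0(p)$.

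Thus $\cT^1$ has a fixed point whenever $\eta\leq1/\la_0$, for some large~$\la_0$. At this point $\mu=a_p$, so $\theta^1=(\hA,\hQ,a,h)$, and $(K_w,v_w)$ solves \eqref{P}--\eqref{coefs}. Undoing the scaling~\eqref{scaling} gives a solution to the overdetermined problem. It satisfies $\diam\Om\leq C\ep$, and hence $\Om\subset U$ if $\la_0$ is large.

Statement~(i) follows from this and from~\eqref{location}, since $b$ only enters through the bound~\eqref{errors}. Statement~(ii) follows from Proposition~\ref{P.stab}(iii), Proposition~\ref{P.compact} and Lemmas~\ref{L.convex} and~\ref{L.sym}; the limit domain is the image under $A(p_*)^{1/2}$ of a domain in~$\cS_{Q_{p_*}}$. Statement~(iii) follows by applying (E2) to~$w$, taking $N\in C^s$ if the condition~\eqref{BCN} is used.
\end{proof}

\section{Optimality and proof of Theorem~\ref{T.3}}\label{S.opt}

Suppose that $v\in W^{2,r}(K)$ vanishes on the boundary of a bounded $C^1$~domain~$K$ and satisfies $\De v=-n-\varphi$, and let $q:=-\pd_\nu v$. For any vector field~$Z$ we have the Pohozaev identity
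\begin{equation}\label{Poh}
\frac12\int_{\pd K}q^2Z\cdot\nu=\int_K\Big[\nabla v\cdot DZ\,\nabla v+\Big(nv-\frac12|\nabla v|^2\Big)\Div Z-\varphi\,Z\cdot\nabla v\Big]\,.
\end{equation}
We will also need a matrix identity in the spirit of~\cite{W}:
\begin{equation}\label{Wein}
\int_{\pd K}q^3\,\nu\otimes\nu=\int_K\Big[(n+3\varphi)\nabla v\otimes\nabla v+2v(D^2v)^2+2\varphi\,vD^2v\Big]\,.
\end{equation}
To prove it, write $v_i:=\pd_iv$, test the equation $\De v_i=-\pd_i\varphi$ against $vv_l\in W^{1,2}_0(K)$, and symmetrize in $i$ and~$l$. This gives
\[
\int_K\big[2v\nabla v_i\cdot\nabla v_l+\nabla(v_iv_l)\cdot\nabla v\big]=-2\int_K\varphi\,(v_iv_l+v\,\pd_{il}v)\,.
\]
Integrating the second term on the left by parts, one arrives at~\eqref{Wein}.

The next proposition locates small solutions of arbitrary shape. For deformed balls, the same vector field appears in~\cite[Section~4]{DEP23}.

\begin{proposition}\label{P.nec}
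Let $L=\De+b\cdot\nabla$ with $b$ smooth, let $F=f_1=1$, and fix $\ka>0$. Suppose that for a sequence $\ep\to0$ there are solutions with
\[
c=\ka/\ep\,,\qquad\la=n\ka/\ep^2\,,\qquad\diam\Om\leq C\ep\,,
\]
and points $p_\ep\in\Om$ that converge to some~$p$. Then
\[
\nabla f_0(p)+\frac\ka{n+2}\,b(p)=0\,.
\]
\end{proposition}

\begin{proof}
We rescale about~$p_\ep$ as in~\eqref{scaling}. Then $K$ lies in a fixed ball and
\[
\varphi=\ep\,b\cdot\nabla v+\frac{\ep^2}\ka Lf_0\,,\qquad q=1+\frac\ep\ka\nabla f_0\cdot\nu\,.
\]
The function~$u$ is smooth in~$\Om$ and $L|\nabla u|^2\geq-C|\nabla u|^2$. Since the diameter tends to zero, the maximum principle gives $\sup_\Om|\nabla u|\leq2\sup_{\pd\Om}|\nabla u|\leq Cc$. Hence $\nabla v$ and~$v$ are bounded, $\varphi=O(\ep)$, and $v>0$ in~$K$.

Let us write $\approx$ for equality up to an error $O(\ep|K|)$. Testing the equation against $1$ and~$v$ gives
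\[
|\pd K|\approx n|K|\,,\qquad\int_K|\nabla v|^2\approx n\int_Kv\,.
\]
Using linear vector fields in~\eqref{Poh}, we obtain
\[
\int_K\nabla v\otimes\nabla v\approx\frac12\Big(|K|-\int_K|\nabla v|^2\Big)I\,.
\]
Taking the trace, it follows that
\begin{equation}\label{iso1}
\int_K\nabla v\otimes\nabla v\approx\frac{|K|}{n+2}\,I\,,\qquad\int_Kv\approx\frac{|K|}{n+2}\,.
\end{equation}
Set $H:=D^2v+I$, so that $\tr H=-\varphi$. By~\eqref{iso1}, the trace of~\eqref{Wein} reads $n|K|\approx n|K|+2\int_Kv|H|^2$. Thus $\int_Kv|H|^2=O(\ep|K|)$, and the Cauchy--Schwarz inequality gives $\int_Kv|H|=O(\ep^{1/2}|K|)$. Going back to~\eqref{Wein}, we find that
\begin{equation}\label{iso2}
\int_{\pd K}\nu\otimes\nu=|K|\,I+O(\ep^{1/2}|K|)\,.
\end{equation}
Finally, constant vector fields in~\eqref{Poh} give $\frac12\int_{\pd K}q^2\nu=-\int_K\varphi\nabla v$. Since $\int_{\pd K}\nu=0$, this means that
\[
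\frac1\ka\int_{\pd K}(\nabla f_0\cdot\nu)\,\nu+\int_K(b\cdot\nabla v)\nabla v=O(\ep|K|)\,.
\]
We conclude by dividing by~$|K|$ and using \eqref{iso1} and~\eqref{iso2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.3}]
(a) Theorem~\ref{T.1}, applied on~$U'$, shows that (i) implies~(ii). Suppose that (ii) holds and (i) fails. Let $\ka:=n/(2\la_0)$, and take $\de>0$ smaller than both $\min_{\pd U}|\nabla f_0|$ and $\ka/(2n+4)$.

Finitely many components of $\{x\in U:|\nabla f_0(x)|<\de\}$ contain critical points, and $\nabla f_0$ has degree zero on each of them. By Hopf's extension theorem~\cite{GD}, a map of degree zero on a bounded connected open subset of~$\RR^n$ has the same boundary values as a continuous map without zeros. On each of these components we replace $\nabla f_0$ by such a map, normalized to have length~$\de$. This gives a continuous field~$Z$ on~$\overline U$ without zeros and with $|Z-\nabla f_0|\leq2\de$. Approximating $(n+2)(Z-\nabla f_0)/\ka$ uniformly, we find a smooth~$b$ with $|b|\leq1$ such that $\nabla f_0+\ka b/(n+2)$ has no zeros in~$\overline U$.

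The parameters $c=\ka/\ep$ and $\la=n\ka/\ep^2=2\la_0c^2$ satisfy $\la\geq\la_0(1+c^2)$ for small~$\ep$. The solutions provided by~(ii) then contradict Proposition~\ref{P.nec}.

(b) Take $L=\De$, $F=1$, $f_1=e^{x_1}$ and
\[
f_0=\tfrac12\big(x_1^2+\dots+x_{n-1}^2-(n-1)x_n^2\big)\,.
\]
This function is harmonic, and its only critical point is nondegenerate. For a solution with $\Om$ contained in the unit ball, $v:=u-f_0$ satisfies $\De v=-\la$ and vanishes on~$\pd\Om$. Hence $v>0$ and
\[
q:=-\pd_\nu v=cf_1+\pd_\nu f_0\geq0\,.
\]
Integrating the equation gives $\la|\Om|=c\int_{\pd\Om}f_1$, so
\begin{equation}\label{flux}
c\,|\pd\Om|\leq C\la|\Om|\,.
\end{equation}
At the points of~$\pd\Om$ where $x_n$ is largest and smallest we have $\nu=\pm e_n$, and the inequality $q\geq0$ there shows that $|x_n|\leq Cc$ on~$\overline\Om$. Therefore
\[
|\Om|=\int_{\pd\Om}x_n\nu_n\leq Cc\,|\pd\Om|\leq C\la|\Om|\,,
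\]
that is, $1\leq C\la$. On the other hand, the Pohozaev identity with $Z=e_1$ gives $\int_{\pd\Om}q^2\nu_1=0$. If $c\geq1$, then $q^2=c^2e^{2x_1}+O(c)$, so by~\eqref{flux}
\[
2c^2\int_\Om e^{2x_1}=c^2\int_{\pd\Om}e^{2x_1}\nu_1\leq Cc\,|\pd\Om|\leq C\la|\Om|\,.
\]
Thus $c^2\leq C\la$ for $c\geq1$. Together, these bounds show that $1+c^2\leq C\la$.
\end{proof}

\end{document}
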